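\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\g{\mathfrak{g}}

\begin{document}
\title{Coisotropic variational problems without reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musso and Grant proved that the extremal curves of an invariant coisotropic
Lagrangian can be found by quadratures. We give a short proof which uses no
reduction theory and no structure theory of Lie algebras. The Liouville form
$\psi$ is closed on the fibres of the moment map $J$. Integrating it there
gives $\psi=dS-\sum B^a\,dJ_a$, and the extremals are the level curves of
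$(J,B)$.
\end{abstract}

\maketitle

\section{Introduction}

Many invariant variational problems for curves in a homogeneous space $G/H$,
beginning with the elastica, can be integrated explicitly. Musso and Grant
\cite{MG} found a common reason for this. They work in the formalism of
Griffiths \cite{Griffiths}, where the extremals are the projections of the
characteristic curves of a $2$-form on the \emph{momentum space}. Their theorem
says that these curves can be found by quadratures whenever $G$ acts
coisotropically on the momentum space. The aim of this paper is to give a
simpler proof.

The argument of \cite{MG} immerses the phase space in $\g^*$, computes the
characteristic vector field there, and shows that the phase space meets the
coadjoint orbits transversally, in curves. It deduces that the momenta are
regular and invokes Dixmier's theorem that their isotropy algebras are Abelian.
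The extremals are then the horizontal curves of a connection on the
Marsden--Weinstein fibration. Reduction is still the method used in
applications, for instance in \cite{Musso}. The theorems on noncommutative
integrability for contact and cosymplectic manifolds \cite{Jovanovic,JL} rest
on the same mechanism, an Abelian algebra of symmetries of each invariant
manifold.

None of these steps is needed here. Coisotropy says directly that the Liouville
form is closed on the fibres of the moment map, and a primitive supplies all
the missing first integrals. The proof uses Cartan's formula, the Poincar\'e
lemma and the implicit function theorem. The Lie bracket of $\g$ does not
appear in it.

The idea of integrating the action form along the level sets of known integrals
is Liouville's \cite{Liouville}; the language of differential forms for such
arguments goes back to Cartan \cite{Cartan}. The closest modern work is that of
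Grillo and Padr\'on \cite{GP1,GP2}, who apply the idea to isotropic level sets
on symplectic, Poisson and contact manifolds; see also \cite{Grillo} and
\cite[\S2.3]{GMP}. They pass to a complete solution of a generalized
Hamilton--Jacobi equation, derive an evolution equation for the parameter
derivatives of a generating function, and prove separately that these
derivatives define an immersion. Our contribution is to see that coisotropy
gives the hypotheses of Liouville's method in a few lines, and that the rest
reduces to computing the kernel of one $2$-form. We need no contact or
cosymplectic structure, and we use no result from these papers or from
\cite{MG} in the proof.

Section~\ref{sec:variational} recalls the definitions.
Section~\ref{sec:quadratures} contains the theorem and its complete proof. In
Section~\ref{sec:fibres} we recover the global integration formula and the
Euclidean cylinders of \cite{MG} as consequences, and apply the method to the
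running example of that paper. An appendix concerns the meaning of the word
``extremal''.

\section{Coisotropic variational problems}
\label{sec:variational}

\subsection{The momentum space}
Let $G$ be an $n$-dimensional Lie group with Lie algebra $\g$ and
Maurer--Cartan form $\Theta$. Fix an affine subspace $\mathbb A\subset\g$ with
$0\notin\mathbb A$, and a left-invariant $1$-form $\omega\in\g^*$ equal to $1$
on $\mathbb A$. An \emph{invariant Lagrangian} is a smooth function
$L:\mathbb A\to\R$. It defines the functional $\int L(Q)\,dt$ on the curves
$(g,Q)$ in $G\times\mathbb A$ that satisfy $g^{-1}g'=Q$. For a Frenet system on
$G/H$, the map $g$ is the Frenet frame, $Q$ records the curvatures, and $t$ is
the arc-length.

The \emph{Liouville form} is the $1$-form $\psi=\langle\eta;\Theta\rangle$ on
\[
\widetilde Z=\{(g,Q,\eta)\in G\times\mathbb A\times\g^*:
\langle\eta;Q\rangle=L(Q)\}.
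\]
The \emph{Euler--Lagrange system} asks for curves in $\widetilde Z$ whose
velocity $v$ satisfies $i_v\,d\psi=0$ and $\omega(v)=1$. The \emph{momentum
space} $Y$ is the largest submanifold of $\widetilde Z$ having such a tangent
vector at each of its points. Left translations preserve $\psi$ and $\omega$,
and hence $Y$. They act freely. From now on all forms are restricted to $Y$,
and we put $\Psi=d\psi$.

\begin{definition}
$L$ is \emph{non-degenerate} if $Y$ exists, $\dim Y=2l+1$, and
$\omega\wedge\Psi^l$ vanishes nowhere. There is then a unique vector field
$\xi$ on $Y$, the \emph{characteristic vector field}, with
\begin{equation}\label{kernel}
\ker\Psi=\R\xi,\qquad \omega(\xi)=1.
\end{equation}
\end{definition}

By uniqueness, $\xi$ is $G$-invariant and its integral curves are the solutions
of the Euler--Lagrange system. Their projections to $G\times\mathbb A$, or to
$G/H$, are the \emph{extremal curves}. These are the curves integrated in
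\cite{MG}. Appendix~\ref{sec:appendix} compares them with arbitrary critical
points of the functional.

\subsection{Coisotropic Lagrangians}
For $A\in\g$, let $A^\sharp_y=\frac{d}{dt}\big|_{t=0}\exp(tA)\,y$, and let
$\g^\sharp_y=\{A^\sharp_y:A\in\g\}$. The \emph{bifurcation set} is
$\Sigma=\{y\in Y:\xi_y\in\g^\sharp_y\}$; it lies over the fixed points of the
induced flow on $Y/G$. Its open complement $Y_r$ is the \emph{regular part} of
$Y$. We write $\perp$ for the orthogonal with respect to $\Psi$.

\begin{definition}
A non-degenerate invariant Lagrangian is \emph{coisotropic} if
\begin{equation}\label{coisotropic}
(\g^\sharp_y)^\perp\subset\g^\sharp_y+\R\xi_y,\qquad\forall y\in Y_r.
\end{equation}
\end{definition}

The \emph{moment map} $J:Y\to\g^*$ is defined by
$\langle J;A\rangle=\psi(A^\sharp)$. We fix a basis $(e_1,\dots,e_n)$ of $\g$
and write $J_a=\langle J;e_a\rangle$ and $A=\sum A^ae_a$.

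\section{Integrability by quadratures}
\label{sec:quadratures}

As usual, a curve is \emph{found by quadratures} if it is obtained locally from
the data by algebraic operations, differentiation, the solution of implicit
equations, and integration of known functions, which may depend on parameters.
As in \cite{MG}, one-parameter subgroups of $G$ count as known.

\begin{thm}[Musso--Grant]\label{main}
The extremal curves of an invariant coisotropic Lagrangian can be found by
quadratures. More precisely, let $y_0\in Y$.
\begin{itemize}
\item[a)] If $y_0\in\Sigma$, say $\xi_{y_0}=A^\sharp_{y_0}$, then the integral
curve of $\xi$ through $y_0$ is $\exp(tA)\,y_0$, and it stays in $\Sigma$.
\item[b)] If $y_0\in Y_r$, then one quadrature gives functions
$S,B^1,\dots,B^n$ near $y_0$ such that
\begin{equation}\label{normal}
\psi=dS-\sum B^a\,dJ_a .
\end{equation}
The map $(J,B)$ has constant rank $\dim Y-1$. Its level curves, parametrized by
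$t=\int\omega$, are the integral curves of $\xi$.
\end{itemize}
\end{thm}

\begin{proof}
a) Both $\xi$ and $A^\sharp$ are invariant under $\exp(tA)$. They agree at
$y_0$, so they agree along $\exp(tA)\,y_0$.

b) \emph{Step one: the fibres of $J$.} Since $\psi$ is invariant, Cartan's
formula gives
\begin{equation}\label{noether}
i_{A^\sharp}\Psi=-\sum A^a\,dJ_a,\qquad\forall A\in\g.
\end{equation}
Thus $\ker dJ=(\g^\sharp)^\perp$, and this space contains $\xi$. At a point of
$Y_r$ the $dJ_a$ are independent. Indeed, if $\sum A^a\,dJ_a=0$ there, then
$A^\sharp\in\R\xi$ by \eqref{kernel}. As $\xi\notin\g^\sharp$, this forces
$A^\sharp=0$, and $A=0$ because the action is free. Moreover, $\Psi$ vanishes
on the fibres of $J$ in $Y_r$: if $v,w\in\ker dJ$, then $v=A^\sharp+s\xi$ by
\eqref{coisotropic}, and so $\Psi(v,w)=\Psi(A^\sharp,w)=0$.

\emph{Step two: the quadrature.} Complete the $J_a$ to coordinates $(x^i,J_a)$
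on a box around $y_0$, with $x(y_0)=0$, and write
$\psi=\sum f_i\,dx^i+\sum h^a\,dJ_a$. By Step one,
$\partial f_i/\partial x^j=\partial f_j/\partial x^i$. Hence
\[
S(x,J)=\int_0^1\sum x^if_i(sx,J)\,ds
\]
satisfies $\partial S/\partial x^i=f_i$, and \eqref{normal} holds with
$B^a=\partial S/\partial J_a-h^a$.

\emph{Step three: the kernel.} Differentiating \eqref{normal} gives
$\Psi=\sum dJ_a\wedge dB^a$, so
\begin{equation}\label{contraction}
i_v\Psi=-\sum dB^a(v)\,dJ_a,\qquad\forall v\in\ker dJ.
\end{equation}
The $dJ_a$ are independent and $\ker\Psi=\R\xi\subset\ker dJ$. Therefore
\[
\ker dJ\cap\ker dB=\R\xi .
\]
So $(J,B)$ has constant rank $\dim Y-1$. The implicit function theorem solves
the equations $J=\mathrm{const}$, $B=\mathrm{const}$ for a regular curve $c(u)$
tangent to $\xi$. Since $\omega(\xi)=1$, the parameter of the flow is
$t=\int\omega(c'(u))\,du$.
\end{proof}

\begin{remark}
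The Legendre transform does not enter the proof, so the assumption in
\cite[\S3.1]{MG} that it is one-to-one is not required.
\end{remark}

\section{The fibres of the moment map}
\label{sec:fibres}

Nothing in this section is needed for Theorem~\ref{main}. We show that the
further conclusions of \cite{MG} follow from its proof.

\subsection{The global formula}
Let $L$ be coisotropic, let $\mu\in J(Y_r)$, and put $N=Y_r\cap J^{-1}(\mu)$.
We have $J(g,Q,\eta)=\eta\circ Ad(g^{-1})$, so $J$ is equivariant. Hence
$A^\sharp$ is tangent to $N$ at a point if and only if $A$ belongs to the
isotropy algebra $\g_\mu$ of $\mu$. Together with \eqref{coisotropic}, this
gives
\begin{equation}\label{splitting}
TN=\g_\mu^\sharp\oplus\R\xi .
\end{equation}
Define a $\g_\mu$-valued $1$-form on $N$ by $\theta(A^\sharp+s\xi)=A$. This is
the canonical connection of \cite[\S4]{MG}. Comparing \eqref{noether} with
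\eqref{contraction}, we see that locally $\theta=\sum dB^a|_N\,e_a$. In
particular $\theta$ is closed.

\begin{proposition}\label{global}
With this notation, the following hold.
\begin{itemize}
\item[a)] $\g_\mu$ is Abelian, and
$\dim\g_\mu=\dim Y-\dim G-1=\operatorname{rank}G$, where
$\operatorname{rank}G=\min_{\nu\in\g^*}\dim\g_\nu$.
\item[b)] Let $c:I\to N$ be a curve nowhere tangent to the $G$-orbits, and
write $c'(u)=A(u)^\sharp+s(u)\xi$. Then, on all of $I$,
\[
\Gamma(u)=\exp\Big(-\int_{u_0}^uA(\tau)\,d\tau\Big)\,c(u)
\]
is the integral curve of $\xi$ through $c(u_0)$, with flow parameter
$t=\int s\,du$.
\item[c)] If $\xi$ is complete on a connected component of $N$, then that
component is a Euclidean cylinder on which $\xi$ is linear.
\end{itemize}
\end{proposition}

\begin{proof}
a) For $A,A'\in\g_\mu$ we have
$0=d\theta(A^\sharp,A'^\sharp)=-\theta([A^\sharp,A'^\sharp])=[A,A']$. By
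\eqref{splitting}, $\dim\g_\mu=\dim Y-\dim G-1$ for every $\mu$ in the open set
$J(Y_r)$. This open set meets the set where $\dim\g_\nu$ is least, because the
latter is the complement of a proper algebraic subset of $\g^*$.

b) Write $\Gamma=hc$. By a), $h^{-1}h'=-A$. Hence
$\Gamma'=h_*(c'-A^\sharp)=s\,\xi_\Gamma$, and $s\neq0$ by hypothesis.

c) The field $\xi$ and the fields $A^\sharp$, $A\in\g_\mu$, are complete and
commute. By \eqref{splitting} they generate a transitive, locally free action
of the vector group $\R\oplus\g_\mu$ on the component. The component is
therefore the quotient of this group by a discrete subgroup, and $\xi$
generates translations.
\end{proof}

Taking $c$ to be a lift of a parametrized phase portrait in $Y/G$, part b)
gives the integration procedure of \cite[\S5]{MG}. The hypothesis of c) holds
for the complete momenta of that paper, since $g^{-1}g'=Q(t)$ can be solved on
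any interval where $Q$ is defined.

\subsection{Isotropic curves in $\R^{(2,1)}$}
Give $\R^3$ the quadratic form $(v^2)^2-2v^1v^3$. Regard the restricted
Poincar\'e group $G$ as the set of null frames $(q;E_1,E_2,E_3)$, with
\[
dq=\sum\omega^iE_i,\qquad dE_1=\omega^1_1E_1+\omega^2_1E_2,\qquad
dE_2=\omega^1_2E_1+\omega^2_1E_3 .
\]
Consider the Lagrangian $L=1+mk$, where $k$ is the curvature of an isotropic
curve and $m\neq0$. According to \cite[\S3.2]{MG}, the momentum space is
$G\times\R^3$, and in coordinates $z=\frac12(1-mk)$, $\lambda$, $\nu$ on the
second factor
\[
\psi=z\,\omega^1+\lambda\,\omega^2+\nu\,\omega^3+(1-z)\,\omega^2_1+m\,\omega^1_2 .
\]
Let $p$ be the covector taking the values $z,\lambda,\nu$ on $E_1,E_2,E_3$, let
$\mathbf p$ be the dual vector, and put $C=m\nu-z(1-z)$. Then $p$ is the
translational part of $J$ and $C$ is a Casimir function of $J$, so both are
first integrals. From $\Vert p\Vert^2=\lambda^2-2z\nu$ we get
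\[
\lambda^2=\Vert p\Vert^2+\frac{2z}{m}\,(C+z-z^2).
\]

We work on the open set where $z\lambda\neq0$ and $E_1$ is a multiple of
$\mathbf n=(1,u,u^2/2)$ for some $u$. There $(q,u,z,p,C)$ are local
coordinates. With $w=p(\mathbf n)$ we have $\omega^2_1=z\,du/w$, and
differentiating $\lambda=p(E_2)$ gives
$d\lambda-dp(E_2)=z\,\omega^1_2+\nu\,\omega^2_1$. Hence
\[
\psi=p(dq)+\frac mz\big(d\lambda-dp(E_2)\big)-C\,\frac{du}{w}.
\]
Integrating with $p$ and $C$ held fixed, put
\[
W=m\int\frac{\lambda\,dz}{z^2}-C\int\frac{du}{w},\qquad
S=p(q)+\frac{m\lambda}{z}+W .
\]
Then
\[
\psi=dS-dp\Big(q+\frac mzE_2+\frac{\partial W}{\partial p}\Big)
-\frac{\partial W}{\partial C}\,dC .
\]
Step three applies with $(p,C)$ in place of $J$. Up to constants of
integration, the extremals are therefore given by
\[
\int\frac{du}{w}=\int\frac{dz}{z\lambda},\qquad
q=-\frac mzE_2-m\,\mathbf p\int\frac{dz}{z^2\lambda}
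-C\int\frac{\mathbf n\,du}{w^2},\qquad
t=\int\frac{dz}{\lambda}.
\]
The same formulae serve for spacelike, timelike and null $p$, three cases which
need separate cross-sections in \cite[\S5.1]{MG}.

\appendix
\section{Extremals and critical curves}
\label{sec:appendix}

Every extremal curve is a critical point of the functional under compactly
supported admissible variations \cite{Griffiths}. The converse holds for curves
that are regular in the sense of Hsu \cite{Hsu}. Whenever the converse holds,
Theorem~\ref{main} gives all the critical curves.

In \cite[\S3.1]{MG} the converse is asserted for all regular invariant
problems, with a reference to \cite{Bryant}, on the ground that the derived
systems have constant rank. The following example shows that this assertion
fails, even for coisotropic Lagrangians. It is a variant of the familiar rigid
curves of an Engel system \cite{BH}.

\begin{example}
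Let $G=\R^5$, with the product
\[
(t,x)(t',x')=\big(t+t',\ x_1+x_1',\ x_2+x_2'+x_1t',\
x_3+x_3'+x_1x_2'+\tfrac12x_1^2t',\ x_4+x_4'\big).
\]
Let $\mathbb A$ consist of the left-invariant fields
$\partial_t+x_1\partial_{x_2}+\frac12x_1^2\partial_{x_3}
+a\,\partial_{x_1}+b\,\partial_{x_4}$, with $a,b\in\R$. Take $\omega=dt$ and
$L=ab$. On $\widetilde Z$,
\[
\psi=\sum p_i\,dx_i-\big(p_1a+p_2x_1+\tfrac12p_3x_1^2+p_4b-ab\big)\,dt .
\]
Contracting $d\psi$ with $\partial_a$ and $\partial_b$ gives $p_1=b$ and
$p_4=a$. On this $9$-dimensional submanifold,
\[
\psi=\sum p_i\,dx_i-\mathcal H\,dt,\qquad
\mathcal H=p_1p_4+p_2x_1+\tfrac12p_3x_1^2 .
\]
So this submanifold is $Y$, the Lagrangian is non-degenerate, and $\xi$ is
given by Hamilton's equations for $\mathcal H$. In particular, $x_4$ is a
polynomial in $t$ of degree at most three along every extremal.

The fields $\partial_t,\partial_{x_2},\partial_{x_3},\partial_{x_4}$ lie in
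$\g^\sharp$. At a point of $Y_r$, they and $\xi$ span a $5$-dimensional space
$V$ on which $\Psi$ vanishes. Counting dimensions, $V^\perp=V$. Hence
$(\g^\sharp)^\perp\subset V^\perp=V\subset\g^\sharp+\R\xi$, and $L$ is
coisotropic.

Now take the admissible curve $x_1=x_2=x_3=0$, $x_4=f(t)$, where $f$ is any
smooth function. A compactly supported admissible variation preserves the
increment $\frac12\int x_1^2\,dt$ of $x_3$, which is zero. So $x_1$, $a$ and
$L$ vanish throughout the variation, and the curve is critical.
\end{example}

The critical curves in this example depend on an arbitrary function, so no
integration involving finitely many constants produces them all. The theorem of
Musso and Grant must therefore be read as a statement about the solutions of
the Euler--Lagrange system, as it is in their proof and in Theorem~\ref{main}.

\end{document}
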